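\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CHAT}{{\widehat{\CC}}}
\DeclareMathOperator{\el}{EL}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\title[The extremal length systole of regular tessellations]{The extremal length systole of regular tessellations punctured at their vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the curves of least extremal length on every regular tessellation of the sphere, the Euclidean plane or the hyperbolic plane, punctured at its vertices. Except on the octahedron, they are the curves surrounding the edges. This extends a theorem of Dobchies and Fortier Bourque on the cube. For the icosahedron we give an exact formula for the systole. We also show that on any sphere with at least four punctures, the systole is less than $4$ and is realized only by curves homotopic to round circles.
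\end{abstract}

\maketitle

\section{Introduction}

The \emph{extremal length systole} $\sys(Y)$ of a Riemann surface $Y$ is the infimum of the extremal lengths of its essential simple closed curves. For the surfaces of finite type considered here, allowing non-simple curves changes nothing \cite[Theorem 3.2]{FMV}.

This invariant is known in few cases. Fortier Bourque, Mart\'inez-Granado and Vargas Pallete \cite{FMV} treated tori, spheres with at most four punctures, the Bolza surface, and the regular octahedron punctured at its vertices. On the tetrahedron the shortest curves are the \emph{edge curves}, those that surround an edge, while on the octahedron they surround the faces. Dobchies and Fortier Bourque \cite[Theorem 1.1]{DF} then proved, with the help of interval arithmetic, that the edge curves are the shortest on the cube. They expressed the systole $2.8431\ldots$ as an infimum over one parameter. We know of no later determination for a regular tessellation.

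We extend the identification of the shortest curves to all regular tessellations. For $p,q\geq3$, let $\{p,q\}$ be the tessellation of the sphere, the Euclidean plane or the hyperbolic plane by regular $p$-gons, $q$ at each vertex. Let $X_{p,q}$ be the complement of its vertices, and set
\[
\lambda=2\cos\frac{\pi}{p},\qquad w=q\lambda,\qquad
u=\begin{cases} w+1&\text{if }p\geq4,\\ w+6/5&\text{if }p=3.\end{cases}
\]

\begin{thm}\label{thm:main}
If $\{p,q\}$ is not the octahedron $\{3,4\}$, then the extremal length systole of $X_{p,q}$ is realized by the edge curves and by no other curve. It satisfies
\[
\frac8\pi\log\cot\frac{\pi}{2w}\;\leq\;\sys(X_{p,q})\;\leq\;\frac8\pi\log\frac{2u}{\pi}.
\]
\end{thm}

In particular, the shortest curves are now known on all five Platonic solids. The two bounds differ by $O(1/q)$, uniformly in $p$. The theorem also passes to infinitely many closed regular maps of each non-spherical type (Corollary~\ref{cor:closed}).

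For the icosahedron, the systole has a formula with no parameter to optimize.

\begin{thm}\label{thm:ico}
Let $\varphi=(1+\sqrt5)/2$, $N=\sqrt{1+\varphi^2}$, $\xi=\varphi/N$ and
\[
R(t)=(t^2-\xi^2)(t-1)(t-N)(t^2+\varphi^{-2}).
\]
For $I_1=[-\xi,\xi]$, $I_2=[\xi,1]$ and $I_3=[1,N]$, let $a_j=\int_{I_j}|R|^{-1/2}dt$ and $b_j=\int_{I_j}t|R|^{-1/2}dt$. Then
\[
\sys(X_{3,5})=4\,\frac{(a_1-a_3)b_2+(b_3-b_1)a_2}{a_1b_3-a_3b_1}.
\]
\end{thm}

Numerical quadrature, which we neither certify nor use, gives about $3.2664$. For the dodecahedron and the non-spherical tessellations we do not obtain an exact value.

One ingredient of the proof needs no symmetry at all.

\begin{thm}\label{thm:round}
Let $P\subset\CHAT$ consist of $n\geq4$ points. Then $\sys(\CHAT\setminus P)<4$, and every curve realizing the systole is homotopic to a round circle. The systole is therefore a minimum over $O(n^3)$ explicit homotopy classes.
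\end{thm}

\subsection*{The general strategy}
As in \cite{FMV} and \cite{DF}, we bound the extremal length of the expected minimizers from above and that of all other curves from below. Those papers rely on the flat metric of the polyhedron. We use instead the complete hyperbolic metric of $X_{p,q}$, which has the same description for all $p$ and $q$. The numerical inequalities below involve only values of elementary functions.

\subsection*{Outline of the proof}
Section~\ref{sec:explicit} treats a few curves through branched covers. In Section~\ref{sec:edge} we show that two large horoballs at the ends of an edge form an embedded disk, which yields the upper bound. Curves enclosing two vertices are also handled there. Theorem~\ref{thm:round} is proved in Section~\ref{sec:round}. Section~\ref{sec:lower} rules out the curves enclosing three or more vertices, and Section~\ref{sec:last} concludes.

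\section{Background}

\subsection*{Extremal length}
For an annulus $A$, let $\el(A)$ be the ratio of circumference to height of a conformally equivalent flat cylinder. For a simple closed curve $\gamma$ in $Y$, let $\el(\gamma)=\el(\gamma,Y)$ be the infimum of $\el(A)$ over embedded annuli with core homotopic to $\gamma$. This equals the supremum, over conformal metrics, of the squared length of the homotopy class divided by the area \cite{Jen}, \cite[\S21]{Str}. It does not increase if we fill in punctures or lift $\gamma$ homeomorphically to a cover. If an integrable holomorphic quadratic differential on a punctured sphere has a horizontal cylinder of full measure, then that cylinder realizes the infimum for its core curve.

Let $f$ be a rational map of degree $d$, let $Q$ be a finite set containing its critical values, and let $P\subset f^{-1}(Q)$ omit only critical points. By \cite[Lemma 4.1]{FMV},
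\begin{equation}\label{eq:cover}
\el(f^{-1}(\gamma),\CHAT\setminus P)=d\cdot\el(\gamma,\CHAT\setminus Q).
\end{equation}

\subsection*{The rings of Gr\"otzsch and Teichm\"uller}
The following facts are in \cite[Chapter II]{LV}. The unit disk minus $[0,r]$ has extremal length $2\pi/\mu(r)$, where the function $\mu$ satisfies $\mu(1/\sqrt2)=\pi/2$ and
\[
\log\frac{(1+\sqrt{1-r^2})^2}{r}<\mu(r)<\log\frac4r.
\]
If an annulus $A$ in the hyperbolic plane surrounds two points at distance at least $d$, then
\begin{equation}\label{eq:grotzsch}
\el(A)\geq\frac{2\pi}{\mu(\tanh(d/2))}=\frac4\pi\mu(e^{-d})>\frac4\pi\log(8\sinh d).
\end{equation}
The complement of $[0,1]\cup[T,\infty]$ has extremal length
\begin{equation}\label{eq:teich}
\pi/\mu(T^{-1/2})>2\pi/\log(16T).
\end{equation}
It realizes the extremal length of its core on the sphere punctured at the four endpoints and at finitely many other points of the slits \cite[Section 2]{DF}.

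\subsection*{Conventions}
Until Section~\ref{sec:last}, the tessellation is not the tetrahedron, the cube or the octahedron. We write $X=X_{p,q}$ and
\[
\tau=\log(2u/\pi),\qquad U=8\tau/\pi.
\]
Then $w>4.85$ and $\tau>1.31$, and $\tau>1.37$ except for the dodecahedron. A simple closed curve \emph{encloses} the vertices on its bounded side or, on the sphere, on a side with at most half of the vertices. For a set $S$ of vertices, $\partial S$ is the set of edges with exactly one end in $S$.

\subsection*{The hyperbolic metric}
Map a fundamental triangle of the tessellation conformally onto the hyperbolic triangle with angles $\pi/2$, $\pi/p$, $0$, and extend by reflection. This shows that $X$ is a union of regular ideal $p$-gons glued midpoint to midpoint.

Each vertex has a \emph{cusp coordinate} on the universal cover. In it, the vertex is at $\infty$ in the upper half-plane, its edges are the lines $\re z\in\lambda\ZZ$, their midpoints are at height $1$, and $z\mapsto z+w$ goes once around the vertex. With $s_j=\sin(j\pi/p)/\sin(\pi/p)$, one face has vertices $s_{j+1}/s_j$ for $0\leq j\leq p-1$. Note that $s_1=s_{p-1}=1$ and that $s_j\geq\lambda$ for $2\leq j\leq p-2$.

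An \emph{arc} is a geodesic from a cusp to a cusp. Its \emph{lambda length} \cite{Pen} is $e^{\delta/2}$, where $\delta$ is the distance along it between the horocycles of height $1$ at its two ends. Cusps of the universal cover correspond to vectors $\pm v\in\RR^2$ in such a way that lambda lengths equal $|\det(v,v')|$. Edges have lambda length $1$. The open horoballs above height $\eta$ at the ends of an arc of lambda length $c$ overlap along it if and only if $c<1/\eta$.

\section{Explicit calculations}\label{sec:explicit}

\subsection{The edge curves of the icosahedron}
We follow the method of \cite[Section 4]{DF}, where three possible shapes of the extremal differential are listed. The cube leads to a simple zero. The icosahedron leads to a double zero, and this makes the period condition linear.

\begin{prop}\label{prop:ico}
The extremal length of an edge curve on $X_{3,5}$ is given by the formula in Theorem~\ref{thm:ico}.
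\end{prop}

\begin{proof}
The vertices are the cyclic permutations of $(0,\pm1,\pm\varphi)/N$. Choose a stereographic coordinate $z$ in which an edge is a real interval centered at $0$. The map $t=(1-z^2)/(1+z^2)$ has critical values $\pm1$. It sends the vertices to $\pm\xi$, $\pm N$, $\pm i/\varphi$ and the edge to $I_2$.

For a real polynomial $P$ of degree at most $1$, let $J_j(P)=\int_{I_j}P|R|^{-1/2}dt$. We claim that
\begin{equation}\label{eq:signs}
J_1(N-t)>J_3(N-t)\quad\text{and}\quad J_1(t+\xi)<J_3(t+\xi).
\end{equation}
The measure $|(t^2-\xi^2)(t-1)(t-N)|^{-1/2}dt$ gives equal mass to $I_1$ and $I_3$, which correspond to opposite sides of a rectangle. The function $(N-t)/\sqrt{t^2+\varphi^{-2}}$ is above $0.9$ on $I_1$ and below $0.8$ on $I_3$. This proves the first inequality.

For the second, the substitution $t=\xi\cos\theta$ and the Cauchy--Schwarz inequality give
\begin{align*}
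J_1(t+\xi)^2&\leq\int_0^\pi\frac{d\theta}{(1-t)(N-t)}\int_0^\pi\frac{(t+\xi)^2\,d\theta}{t^2+\varphi^{-2}}\\
&=\pi^2\,\frac{(1-\xi^2)^{-1/2}-(N^2-\xi^2)^{-1/2}}{N-1}\left(1+\frac{\varphi(\xi^2-\varphi^{-2})}{\sqrt{\xi^2+\varphi^{-2}}}\right)\\
&<\pi^2\cdot1.457\cdot1.526<(1.5\pi)^2.
\end{align*}
With $t=\frac{N+1}2-\frac{N-1}2\cos\theta$, we have $J_3(t+\xi)=\int_0^\pi F(t)\,d\theta$, where
\[
F(t)=\sqrt{\frac{t+\xi}{(t-\xi)(t^2+\varphi^{-2})}}
\]
is decreasing and log-convex on $I_3$. The averages of $t$ over the four quarters of $[0,\pi]$ are less than $1.045$, $1.283$, $1.620$ and $1.858$. At these points $F$ exceeds $2.572$, $1.559$, $1.033$ and $0.837$. Jensen's inequality gives $J_3(t+\xi)>1.5\pi$, proving \eqref{eq:signs}.

Hence some positive combination $P$ of $t+\xi$ and $N-t$ satisfies $J_1(P)=J_3(P)=:H$. It is proportional to $(a_1-a_3)t+(b_3-b_1)$. Its zero $t_0$, possibly $\infty$, is interior to the interval $I_0=[N,\infty]\cup[-\infty,-\xi]$.

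Cut the upper half-plane from $i/\varphi$ to $t_0$, and let $f$ be a primitive of $P/\sqrt R$ that is real on $I_2$. It maps $I_1$ and $I_3$ to vertical segments of length $H$ on the same side of $\RR$, say above it. Thus $\im f=H$ on $I_0$. The values of $f$ on the two sides of the cut add up to $2f(i/\varphi)$. So $\im f(i/\varphi)=H$, and $h=|H-\im f|$ is continuous across the cut.

Extend $h$ to $\CHAT$ by reflection. It is harmonic and has no critical point on $A=\{h>0\}\setminus I_2$. By the maximum principle, $A$ is connected and $h$ maps it properly onto $(0,H)$. Therefore $A$ is a horizontal cylinder of full measure for $P^2dt^2/R$, with height $H$ and circumference $2J_2(P)$. It surrounds $I_2$ and avoids the critical values and the images of the vertices. By \eqref{eq:cover}, the edge curve has extremal length $4J_2(P)/J_3(P)$, which is the stated formula.
\end{proof}

\subsection{Two face curves}

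\begin{prop}\label{prop:faces}
On $X_{3,5}$ and $X_{3,6}$, a curve surrounding a face has extremal length greater than $U$.
\end{prop}

\begin{proof}
Center the face at $0$ with a vertex at $x_1>0$. The real axis contains further vertices $x_2>x_1$ and $-x_3<0$. We may take $(x_1,x_2,x_3)=(1,4,2)$ for $\{3,6\}$, and $(0.3382\ldots,1.2090\ldots,0.8270\ldots)$ for $\{3,5\}$.

Fill in all punctures except these three and their rotations of order $3$, and apply $z\mapsto z^3$. The slits $[0,x_1^3]$ and $[x_2^3,\infty]\cup[-\infty,-x_3^3]$ bound a Teichm\"uller ring with
\[
T=\frac{x_2^3(x_1^3+x_3^3)}{x_1^3(x_2^3+x_3^3)}.
\]
By \eqref{eq:cover} and \eqref{eq:teich}, the face curve has extremal length greater than $6\pi/\log(16T)$. For $\{3,6\}$ we have $T=8$, and this exceeds $3.884>U=3.877\ldots$. For $\{3,5\}$ we have $T<12$, and it exceeds $3.58>U=3.496\ldots$.
\end{proof}

\section{The edge curves}\label{sec:edge}

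\subsection{Counting edges}
Let $\kappa=(p-2)(q-2)-4$, so that $\kappa\geq0$ exactly in the non-spherical cases, and let
\[
\beta(k)=(q-2)k+2-2\left\lfloor\frac{k-2}{p-2}\right\rfloor.
\]
If $k$ vertices span $e$ edges, then their set $S$ satisfies $|\partial S|=qk-2e$.

\begin{lem}\label{lem:iso}
Let $S$ be a set of $k\geq2$ vertices.
\begin{enumerate}
\item If $\kappa\geq0$, then $|\partial S|\geq\min\{\beta(k),(\kappa+3)q\}$.
\item On the dodecahedron, $|\partial S|\geq k+2$ if $S$ spans no cycle, and $|\partial S|\geq5$ if both $S$ and its complement span a cycle.
\item On the icosahedron, if $k\leq6$, then $|\partial S|\geq k+6$ unless $S$ is a wheel (a vertex and its neighbors), in which case $|\partial S|=10$. Equality for $k=4$ or $5$ means that $S$ spans a fan of two or three faces.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a connected subgraph with $k'\geq2$ vertices whose bounded complementary regions are faces and whose outer boundary walk has length $m$. By Euler's formula it has $(p(k'-1)-m)/(p-2)$ edges.

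If no cycle spanned by $S$ has a vertex in its interior, this applies to each non-trivial component, with $m\geq k'$. Summing gives $e\leq k-1+\frac{k-2}{p-2}$, so $|\partial S|\geq\beta(k)$.

Otherwise, replace $S$ by a component containing such a cycle, together with everything that it surrounds. This does not increase $|\partial S|$. The outer boundary now contains a simple cycle with a vertex inside. We claim that any such cycle has length at least $q(p-2)$. Granting this, we have $m\geq q(p-2)$ and $k'\geq1+q(p-2)$, so
\[
|\partial S|=\frac{\kappa k'+2p+2m}{p-2}\geq(\kappa+3)q.
\]

We prove the claim for $\{p,q\}$ and its dual $\{q,p\}$ simultaneously, by induction on the number of edges inside the cycle $C$. The faces inside $C$ form a set $S^*$ of $f\geq q$ vertices of the dual, and $C$ has length $|\partial S^*|$. The argument above, applied to $S^*$, uses the claim only for a dual cycle inside $C$, which has fewer edges inside it. Hence
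\[
|\partial S^*|\geq\min\Big\{(p-2)f+2-\frac{2(f-2)}{q-2},\ (\kappa+3)p\Big\}\geq q(p-2).
\]

(2) A forest has $e\leq k-1$. The second statement is the classical cyclic $5$-edge-connectivity of the dodecahedral graph.

(3) We must show that $e\leq2k-3$ unless $S$ is a wheel. For $k\leq4$ this holds because no four vertices are pairwise adjacent. If $k\geq5$ and $e\geq2k-2$, some vertex has at least four neighbors in $S$. Five neighbors give a wheel. Four give a fan with $7$ edges, and a sixth vertex adds at most two, since non-adjacent vertices have at most two common neighbors. The last fact also excludes the degree sequence $(3,3,3,3,2)$, which settles the equality cases.
\end{proof}

When $\kappa\geq0$ we have $\beta(k)\geq\beta(3)$ for $k\geq3$. The lemma thus has the following consequence. If the vertices are split into two parts, at least one of them finite, and each part has at least $j$ vertices, then the number of edges between them is at least
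\begin{equation}\label{eq:cuts}
q\ \ (j=1),\qquad 2q-2\ \ (j=2),\qquad \beta(3)\ \ (j=3).
\end{equation}
Here $\beta(3)=3q-4$ if $p\geq4$ and $\beta(3)=3q-6$ if $p=3$.

\subsection{Two large horoballs}
Put $\nu=\lambda$ if $p\geq4$ and $\nu=2$ if $p=3$.

\begin{lem}\label{lem:lambda}
An arc with $r\geq1$ edge crossings has lambda length at least $(r+1)\lambda$. Every arc other than an edge has lambda length at least $\nu$.
\end{lem}

\begin{proof}
Lift the arc and label each cusp by its lambda length from the initial cusp. The other vertices of the first face have labels $s_1,\dots,s_{p-1}$. So diagonals of faces have lambda length at least $\lambda$, and the ends of the first edge crossed have labels at least $1$ and $\lambda$.

Beyond an edge with labels $c\leq c'$, the new vertices have labels $s_{j+1}c+s_jc'$ with $1\leq j\leq p-2$. Both coefficients are at least $1$ and one is at least $\lambda$. The new labels are therefore at least $c'+\lambda c\geq c'+\lambda$, and the lemma follows by induction.
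\end{proof}

Put $c_0=w$ if $p\geq4$ and $c_0=w-1$ if $p=3$.

\begin{lem}\label{lem:embed}
Let $ab$ be an edge. Every other arc with both ends in $\{a,b\}$ has lambda length at least $c_0$.
\end{lem}

\begin{proof}
Let $\alpha$ be such an arc with least lambda length $c$, and suppose that $c<c_0$. The open horoballs above height $1/c$ at $a$ and $b$ are embedded and overlap only in a lens around the midpoint of $ab$. The perpendicular bisector of $ab$ divides their union into two halves, each foliated by vertical rays.

The midpoint of $\alpha$ lifts to a point of tangency of two lifted horoballs. This point lies in no third lifted horoball. Indeed, in the cusp coordinate of a third one, the first two would be disks of diameter $c<w$ differing by a multiple of $w$, so they would not be tangent. Thus $\alpha$ consists of two of the vertical rays. It is simple and disjoint from $ab$.

The arc $\alpha$, together with $ab$ if its ends differ, forms a Jordan curve. The sets $S$, $S'$ of vertices on its two sides are non-empty, since geodesics bound no monogons or bigons. The larger of them, say $S'$, has at least three elements. Let $r$ be the number of edge crossings of $\alpha$.

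If the ends of $\alpha$ coincide, \eqref{eq:cuts} gives
\[
2r+q\geq|\partial S|+|\partial S'|\geq q+(2q-2).
\]
If they differ, it gives
\[
2r+2q-2\geq|\partial S|+|\partial S'|\geq q+\beta(3).
\]
So $r\geq q-1$ if $p\geq4$, and $r\geq q-2$ if $p=3$. Lemma~\ref{lem:lambda} yields $c\geq c_0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:upper}
The edge curves have extremal length at most $U$.
\end{prop}

\begin{proof}
Let $\eta=1/c_0\leq1/4$, and let $\Omega$ be the union of the horoballs above height $\eta$ at $a$ and $b$. By Lemma~\ref{lem:embed}, $A=\Omega\setminus ab$ is an embedded annulus around the edge. It is made of four reflected copies of the quadrilateral
\[
Q=\{0<\re z<w/2,\ \im z>\eta,\ |z|>1\}.
\]
So $\el(A)=4D$, where $D$ is the extremal distance in $Q$ between the sides $|z|=1$ and $\re z=w/2$.

Translate $Q$ by $-i\eta$ and reflect it in both axes. The result is the strip $\Sigma=\{|\re z|<w/2\}$ minus the lens $\{|z+i\eta|\leq1,\ |z-i\eta|\leq1\}$. This ring has modulus (height over circumference) $D/4$. The lens contains the filled ellipse $K$ with horizontal semi-axis $\sqrt{1-\eta}$ and vertical semi-axis $1-\eta$, because
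\[
(1-\eta)\cos^2\theta+((1-\eta)\sin\theta+\eta)^2=1-\eta(1-\eta)(1-\sin\theta)^2.
\]
Hence $\el(A)\leq16M$, where $M$ is the modulus of $\Sigma\setminus K$.

Now $2\pi M$ is the least Green energy in $\Sigma$ of a probability measure on $K$ \cite[Section II.5]{ST}. The Green function of $\Sigma$ is
\[
g(z,z')=\log\left|\frac{\cos(\pi(z+\overline{z'})/2w)}{\sin(\pi(z-z')/2w)}\right|.
\]
We test with the logarithmic equilibrium measure $\omega$ of $K$. It is the image of the uniform measure on the unit circle under $\zeta\mapsto C\zeta+C'/\zeta$, where $C=(\sqrt{1-\eta}+1-\eta)/2$ is the capacity of $K$ and $C'\geq0$. So its odd moments vanish, its even moments are non-negative, and it is invariant under $z\mapsto-\overline z$. With $v=\pi(z-z')/2w$, this invariance gives
\[
2\pi M\leq\iint\log|\cot v|\,d\omega\,d\omega=\log\frac{2w}{\pi C}-\re\iint\log\frac{\tan v}{v}\,d\omega\,d\omega.
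\]
Here $|v|<\pi/2$, and $\log(\tan v/v)$ is a power series in $v^2$ with non-negative coefficients. The last integral is therefore non-negative, and $\el(A)\leq\frac8\pi\log\frac{2w}{\pi C}$.

Finally $C\geq1-0.77\eta\geq w/u$. The first inequality holds for $\eta\leq1/4$. The second holds for $w\geq3.4$ when $p\geq4$, and for $w\geq5$ when $p=3$.
\end{proof}

\subsection{Curves enclosing two vertices}
The next estimate is related to those of Hempel and Smith \cite{HS} for geodesics around two punctures.

\begin{prop}\label{prop:two}
If $\gamma$ surrounds a simple arc of lambda length $c$ between distinct vertices, then
\[
\el(\gamma)\geq\frac8\pi\log\cot\frac{\pi}{2cw}.
\]
If the arc is not an edge, then $\el(\gamma)>U$.
\end{prop}

\begin{proof}
Let $W=cw$. An annulus $A$ homotopic to $\gamma$ lifts to the cover associated with a neighborhood of the arc. This cover is a twice-punctured disk with group conjugate to $\langle z+W,\ z/(Wz+1)\rangle$. It contains two disjoint copies of
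\[
\{|\re z|<W/2,\ \im z>0,\ |z|>1\},
\]
one at each cusp. In the coordinate $\zeta=\tan(\pi z/2W)$, each copy contains the upper semicircles $|\zeta|=s$ with $\tan(\pi/2W)<s<1$. Together, these two families of paths have modulus $\frac2\pi\log\cot(\pi/2W)$.

Each path separates the two punctures and has both ends on the ideal boundary, so it crosses $A$ twice. It thus has length at least $2$ in the flat metric of height $1$ on $A$. That metric has area $\el(A)$, so $\el(A)$ is at least four times the modulus.

If the arc is not an edge, then $c\geq\sqrt2$ by Lemma~\ref{lem:lambda}, and
\[
\cot\frac\pi{2W}>\frac{2\sqrt2\,w}{\pi}-0.12>\frac{2u}\pi.\qedhere
\]
\end{proof}

\section{Round curves}\label{sec:round}

Separating circles in annuli were studied by Herron, Liu and Minda \cite{HLM}. We believe the next criterion is due to them, and include a proof for completeness.

\begin{lem}\label{lem:circle}
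An annulus $A\subset\CHAT$ with $\el(A)<4$ contains a round circle separating its complementary components $K_1$ and $K_2$.
\end{lem}

\begin{proof}
Suppose not, and view $\CHAT$ as the unit sphere in $\RR^3$. By Kirchberger's theorem \cite{Kir}, there are subsets of $K_1$ and $K_2$, with at most five points in total, that no circle strictly separates. Neither is a single point, so we may assume that the first is $\{0,\infty\}\subset K_1$.

The argument has a continuous branch on $\CHAT\setminus K_1$, and it maps $K_2$ onto an interval. If this interval had length less than $\pi$, then $K_2$ would lie in a round disk avoiding $0$ and $\infty$, a contradiction. So $K_2$ contains points $z_1$, $z_2$ on opposite rays from $0$.

The sphere punctured at $0,z_1,\infty,z_2$ is conformally the double of an $s\times t$ rectangle with $0$ and $\infty$ at opposite corners. A simple closed curve separating these corners from the other two has flat length at least $2\sqrt{m^2s^2+n^2t^2}$ for some odd integers $m$, $n$. Hence $\el(A)\geq4(s^2+t^2)/(2st)\geq4$, a contradiction.
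\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We may assume that $P\subset\CC$ and that $\pm1/2$ is a closest pair in $P$. The union $\Omega$ of the open unit disks centered at $\pm1/2$ contains no other point of $P$.

The M\"obius map sending the corners $\pm i\sqrt3/2$ to $0$, $\infty$ and the origin to $1$ takes $\Omega$ to the sector $|\arg z|<2\pi/3$. It takes $[-1/2,1/2]$ to the arc $|\arg z|\leq\pi/3$ of the unit circle. The power $z^{3/4}$ then gives the right half-plane slit along a geodesic segment of length $d$, where $\tanh(d/2)=\sin(\pi/4)$. Therefore
\[
\el(\Omega\setminus[-1/2,1/2])=2\pi/\mu(1/\sqrt2)=4.
\]
Enlarging $\Omega$ near a boundary point not in $P$ lowers this value, so the systole is less than $4$. By Lemma~\ref{lem:circle}, the curves realizing it are homotopic to circles.

Planes partition $n$ points in $O(n^3)$ ways. The affine functions with prescribed signs on $P$ form a convex set, so circles inducing the same partition are homotopic.
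\end{proof}

\begin{cor}\label{cor:miss}
If $\gamma$ is a simple closed geodesic in $X$ with $\el(\gamma)<4$, then every vertex has an edge disjoint from $\gamma$.
\end{cor}

\begin{proof}
View $X$ as a domain in $\CHAT$. By Lemma~\ref{lem:circle}, $\gamma$ is homotopic to a circle $C$. Send the given vertex $v$ to $\infty$ by a M\"obius map. The open disks circumscribed to the faces at $v$ lie in $X$ and become half-planes. The complement of their union is a convex $q$-gon. Its corners are the neighbors of $v$, and it contains all vertices other than $v$.

Since $\gamma$ is essential, some corner lies outside the closed Euclidean disk bounded by $C$. Extend a side through this corner to a line. One of the two rays from the corner along the line misses $C$. Hence so does one of the two rays that remain when the side is removed from the line. That ray is homotopic to an edge at $v$. As geodesics minimize intersections, this edge is disjoint from $\gamma$.
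\end{proof}

\section{Lower bounds from hyperbolic geometry}\label{sec:lower}

In this section, $\gamma$ is a simple closed geodesic in $X$ of length $\ell$ that encloses a set $S$ of $k\geq3$ vertices.

\subsection{Length and area}
We refine Maskit's inequality $\el(\gamma)\geq\ell/\pi$ \cite{Mas} by taking into account the area on each side of $\gamma$.

\begin{lem}\label{lem:area}
Let $k'\leq\infty$ be the number of vertices not in $S$. Then $\el(\gamma)\geq\ell/\Theta$, where
\[
\Theta=\arctan\frac{2\pi(k-1)}{\ell}+\arctan\frac{2\pi(k'-1)}{\ell}.
\]
\end{lem}

\begin{proof}
Multiply the hyperbolic line element by $1/\cosh t$, where $t$ is the distance to $\gamma$. In the annular cover, the projection to the core contracts by at least the hyperbolic cosine of the distance to the core, and that distance is at least $t$. So every curve homotopic to $\gamma$ has length at least $\ell$ in the new metric.

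A side with $j$ cusps has hyperbolic area $2\pi(j-1)$, of which at most $\ell\sinh t$ lies within distance $t$ of $\gamma$. Define $T$ by $\ell\sinh T=2\pi(j-1)$. The new area of that side is at most $\ell\int_0^T dt/\cosh t=\ell\arctan\sinh T$.
\end{proof}

\begin{cor}\label{cor:test}
We have $\el(\gamma)>U$ if $k=3$ and $\ell\geq6\tau+0.7$. The same holds if $\ell\geq t\tau$, with $t$ as follows.
\[
\begin{array}{c|cccc|cc|c}
&\multicolumn{4}{c|}{\kappa\geq0}&\multicolumn{2}{c|}{\{5,3\}}&\{3,5\}\\ \hline
k&4&\leq5&\leq7&\text{any}&4&\text{any}&\text{any}\\
t&6.83&7.1&7.4&8&6.7&7.2&6.6
\end{array}
\]
\end{cor}

\begin{proof}
We need $\ell>8\tau\Theta/\pi$, and $\Theta$ decreases with $\ell$. For $k=3$ put $\ell_0=6\tau+0.7$. Then
\[
\frac{8\tau\Theta}{\pi}\leq6\tau+\frac{8\tau}{\pi}\arctan\frac{4\pi-\ell_0}{4\pi+\ell_0}.
\]
If the last term is positive, it is at most $8\tau(4\pi-\ell_0)/(\pi(4\pi+\ell_0))$. This decreases for $\tau\geq1.31$ and is less than $0.64$.

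For the table, we use $\tau>1.37$ when $\kappa\geq0$, $\tau=1.3155\ldots$ for $\{5,3\}$, and $\tau=1.3729\ldots$ for $\{3,5\}$. On the sphere, $\Theta$ is largest when $k=k'$, by concavity. In the order of the columns, $8\Theta/\pi$ is then less than $6.828$, $7.07$, $7.34$, $8$, $6.66$, $7.16$ and $6.58$.
\end{proof}

\subsection{Curves enclosing three vertices}

\begin{prop}\label{prop:three}
If $k=3$, then $\el(\gamma)>U$.
\end{prop}

\begin{proof}
We use a reduction in the manner of Markov. The curve $\gamma$ surrounds an embedded ideal triangle with vertex set $S$. Choose one whose lambda lengths $x\leq y\leq z$ have least sum. The parabolic at the cusp with vector $v$ is $v'\mapsto v'+w\det(v,v')v$. Multiplying the three parabolics gives
\[
2\cosh(\ell/2)=|2+w^2F|,\qquad F=F(x,y,z)=wxyz-x^2-y^2-z^2.
\]
Passing the longest side over the opposite vertex replaces $z$ by $wxy-z$. Thus $z\leq wxy/2$, and $F$ is increasing in its last variable on $[y,z]$.

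Suppose first that the triangle is not a face, so that $z\geq\nu$. If $y=1$, then $F\geq F(1,1,\nu)$. Otherwise $y\geq\nu$, and
\[
F\geq F(x,y,y)\geq(w-2)\nu^2-1\geq F(1,1,\nu).
\]
In both cases $e^{\ell/2}>w^2(w\nu-2-\nu^2)$. Since $e^{3\tau+0.35}<0.367u^3$, Corollary~\ref{cor:test} applies provided that
\[
\Big(\nu-\frac{2+\nu^2}{w}\Big)\Big(\frac wu\Big)^3\geq0.367.
\]
The left side increases with $q$, and with $p$ for $p\geq4$. It exceeds $0.38$ for $\{5,3\}$, $\{4,4\}$ and $\{3,5\}$, which covers all cases.

If the triangle is a face, then $p=3$ and $F=q-3$. For $q\geq8$ we have $(1-3/q)(q/u)^3>0.41$ and conclude in the same way. For $q=7$ we have $\cosh(\ell/2)=99$, and Lemma~\ref{lem:area} gives $\el(\gamma)>4.33>U=4.208\ldots$. The cases $q=5,6$ are Proposition~\ref{prop:faces}.
\end{proof}

\subsection{Coding closed geodesics}
We adapt the usual left-right coding of geodesics on ideal triangulations (see \cite{BM}). Orient $\gamma$ with $S$ on its left, and let $n$ be its number of edge crossings. Then $n-|\partial S|$ is even and non-negative.

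Each passage of $\gamma$ through a face gets a letter. It is $L$ if it cuts off a single vertex on the left, $R$ if it cuts off a single vertex on the right, and $M$ otherwise. A \emph{run} is a maximal subword $L^a$ or $R^a$ of the resulting cyclic word. A \emph{block} is a run or a single $M$.

A run of length $a$ crosses $a+1$ consecutive edges at a vertex, so it lifts to a semicircle of diameter greater than $a\lambda$. Since $\gamma$ is simple, $a\leq q-1$. If $\el(\gamma)<4$, then $a\leq q-2$ by Corollary~\ref{cor:miss}.

\begin{lem}\label{lem:walls}
The length $\ell$ is at least the sum, over all pairs of consecutive blocks, of the following quantities:
\[
\begin{array}{ll}
2\arcsinh(\lambda\sqrt{ab}/2)&\text{for runs of lengths $a$ and $b$},\\
\arccosh((a+2)\lambda/2)&\text{for a run of length $a$ and an $M$},\\
2\arccosh\lambda&\text{for two letters $M$}.
\end{array}
\]
If all runs have length at most $m$, then $\ell\geq\sigma n$, where $\sigma$ is the least of
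\[
\tfrac4{m+1}\arcsinh\tfrac{\lambda\sqrt m}2,\quad
\tfrac2m\arcsinh\tfrac{\lambda m}2,\quad
\tfrac2{m+1}\arccosh\tfrac{(m+2)\lambda}2,\quad
\arccosh\tfrac{3\lambda}2.
\]
\end{lem}

\begin{proof}
Work in the universal cover. The \emph{wall} of a block is the axis of the reflection exchanging its first and last edges. The geodesic crosses the wall during the block, so $\ell$ is at least the sum of the distances between consecutive walls.

Place the edge between two consecutive blocks on the imaginary axis. The wall of a preceding $L^a$ is the line $\re z=-a\lambda/2$. The wall of a following $R^b$ joins $0$ to $2/(b\lambda)$. The wall of a following $M$ has center $s_j/s_{j-1}$ and radius $1/s_{j-1}$, for some $2\leq j\leq p-2$. The hyperbolic cosines of their distances to the line are $1+ab\lambda^2/2$ and $a\lambda s_{j-1}/2+s_j\geq(a+2)\lambda/2$. Moreover, the wall of an $M$ is at distance $\arccosh s_j\geq\arccosh\lambda$ from the edge itself. The other cases are symmetric.

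Give a pair of blocks of lengths $a$ and $b$ the weight $(a+b)/2$, so that the weights add up to $n$. The first two quantities are concave in the run lengths, so their ratio to the weight is smallest when these lengths are $1$ or $m$. For two runs, the ratio at $(1,1)$ is at least that at $(m,m)$. Finally, $2\arccosh\lambda\geq\arccosh(3\lambda/2)$ when $p\geq4$.
\end{proof}

\subsection{Curves enclosing at least four vertices}

\begin{prop}\label{prop:four}
If $k\geq4$, then $\el(\gamma)>U$.
\end{prop}

\begin{proof}
\emph{Case 1: hyperbolic tessellations with $q\geq4$, other than $\{5,4\}$, $\{4,5\}$ and $\{3,7\}$.}
Here we measure distances in the tessellated plane, where the edge length $E$ satisfies $\cosh(E/2)=\cos(\pi/p)/\sin(\pi/q)$. Let $d$ be the least distance between non-adjacent vertices, and put $x=\sinh(d/2)$.

The Voronoi cell of a vertex $v$ is cut out by the bisectors of its edges. So any other vertex is strictly closer to some neighbor of $v$ than to $v$. A closest non-adjacent pair therefore has a common neighbor. The angle there is $2\pi/q$ if $p\geq4$ and $4\pi/q$ if $p=3$. Using $\sin^{-2}\theta\geq\theta^{-2}+1/3$, we get
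\begin{align*}
4x^2&=\lambda^2\Big(\frac{\lambda^2}{\sin^2(\pi/q)}-4\Big)\geq\lambda^2\Big(\frac{w^2}{\pi^2}+\frac{\lambda^2}3-4\Big)&&(p\geq4),\\
4x^2&=4\cos^2\frac\pi q\,\Big(\frac1{\sin^2(\pi/q)}-4\Big)\geq3.4\Big(\frac{w^2}{\pi^2}-\frac{11}3\Big)&&(p=3).
\end{align*}
The right sides minus $u^2/\pi^2$ increase with $w$, and the first also with $\lambda$. They exceed $-3/2$ for $\{4,6\}$, $\{5,5\}$, $\{6,4\}$ and $\{3,8\}$, hence throughout this case. In particular $4x^2>9/4$, so
\[
2\sinh d=4x\sqrt{1+x^2}\geq4x^2+3/2>u^2/\pi^2.
\]
Since $S$ contains two non-adjacent vertices, \eqref{eq:grotzsch} gives $\el(\gamma)>U$.

\smallskip
In the remaining cases, suppose that $\el(\gamma)\leq U$. We have $U<4$ except for $\{4,5\}$ and $\{3,7\}$. So Lemma~\ref{lem:walls} applies with $m=q-1$ for these two tessellations and with $m=q-2$ for the others. We will contradict Corollary~\ref{cor:test}.

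\smallskip
\emph{Case 2: the other non-spherical tessellations.}
We first treat five curves separately. A face curve has word $(L^{q-3}M)^p$ when $p\geq4$, so $\ell\geq2p\arccosh((q-1)\lambda/2)$. For $\{6,3\}$, $\{4,4\}$ and $\{4,5\}$ this exceeds $7.4\tau$. A curve around two adjacent triangular faces has word $(L^{q-3}RL^{q-4}R)^2$, so
\begin{equation}\label{eq:rhombus}
\ell\geq8\arcsinh\frac{\sqrt{q-3}}2+8\arcsinh\frac{\sqrt{q-4}}2.
\end{equation}
For $\{3,6\}$ and $\{3,7\}$ this also exceeds $7.4\tau$. Since $k\leq6$ for these five curves, they are excluded.

For every other curve, Lemma~\ref{lem:iso}(1) and the congruence $n\equiv qk\pmod2$ give the bounds on $n$ below. Indeed, a smaller value forces $n=|\partial S|=\beta(k)$ with $S$ spanning a square, a hexagon or two adjacent triangles. Then $\gamma$ crosses exactly the edges of $\partial S$, once each, and is one of the five curves.
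\[
\begin{array}{c|c|c|l}
\{p,q\}&m&\sigma/\tau\geq&\text{lower bounds for }n\\ \hline
\{p,3\},\ p\geq6&1&1.14&6\ (k=4),\quad7\ (5\leq k\leq7),\quad8\ (k\geq8)\\
\{4,4\},\ \{5,4\}&2&0.78&10\ (k\leq7),\quad12\ (k\geq8)\\
\{4,5\}&4&0.51&14\ (k\leq5),\quad16\ (k\geq6)\\
\{3,6\}&4&0.46&16\ (k\leq5),\quad18\ (k\geq6)\\
\{3,7\}&6&0.356&20\ (k\leq5),\quad24\ (k\geq6)
\end{array}
\]
In the first row $\sigma=2\arcsinh(\lambda/2)$, and $\sigma-1.14\tau$ is increasing for $\lambda\in[\sqrt3,2]$ and positive at $\sqrt3$. In every entry, $n\sigma/\tau$ is at least the number $t$ required by Corollary~\ref{cor:test}.

\smallskip
\emph{Case 3: the icosahedron.}
It suffices to show that $\ell\geq9.07$, as this exceeds $6.6\tau$. Since $\sigma>0.78$, this holds when $n\geq12$. If $n\leq11$, then Lemma~\ref{lem:iso}(3) shows that $n=|\partial S|$ and that $S$ spans a fan of two faces, a fan of three faces, or a wheel. In the first case \eqref{eq:rhombus} gives $\ell>9.11$. In the other two the words are $L^2RLRLRL^2R^2$ and $(LR)^5$, and Lemma~\ref{lem:walls} gives $\ell>10$ and $\ell>9.6$.

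\smallskip
\emph{Case 4: the dodecahedron.}
Here $\sigma>1.479>1.12\tau$. If $k=4$, then $n\geq6$ and $\ell>6.7\tau$. If $n\geq7$, then $\ell>7.2\tau$.

Suppose that $k\geq5$ and $n\leq6$. By Lemma~\ref{lem:iso}(2), both sides of $\gamma$ span cycles and $n=|\partial S|\in\{5,6\}$. A letter $L$ or $R$ occurs at a vertex with at least two edges in $\partial S$. Moving that vertex to the other side keeps a cycle on each side and lowers $|\partial S|$ by $1$, or by $3$ if all its edges are in $\partial S$. Hence each of $L$ and $R$ occurs at most $n-5$ times.

If $n=5$, all five pairs of blocks are therefore $MM$, and if $n=6$, at least two are. Each such pair contributes $2\arccosh\lambda>2.12$, and every other pair contributes at least $\sigma$. In both cases $\ell>10>7.2\tau$.
\end{proof}

\section{Finishing the proof}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the tetrahedron and the cube, the shortest curves are the edge curves by \cite{FMV} and \cite{DF}. The values $4/\sqrt3$ and $2.8431\ldots$ satisfy the stated bounds.

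In all other cases, the edge curves have a common extremal length by symmetry, and it satisfies the bounds by Propositions~\ref{prop:upper} and~\ref{prop:two}. Any other essential simple closed curve encloses two, three, or at least four vertices. Its extremal length exceeds $U$ by Proposition~\ref{prop:two}, \ref{prop:three} or~\ref{prop:four}, respectively.
\end{proof}

The upper bound is local, so the result descends to large closed quotients.

\begin{cor}\label{cor:closed}
Let $G$ be a cocompact group of orientation-preserving symmetries of a non-spherical $\{p,q\}$ that acts freely on the plane. Suppose that every closed curve in $X/G$ that remains non-contractible once the punctures are filled has hyperbolic length greater than $8\log(2u/\pi)$. Then the extremal length systole of $X/G$ is realized only by edge curves. The hypothesis holds for infinitely many regular maps of each type.
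\end{cor}

\begin{proof}
We first show that the region $\Omega$ from the proof of Proposition~\ref{prop:upper} embeds in $X/G$. If not, one of its two horoballs meets a translate of one of them by a non-trivial element of $G$. These horoballs either share their cusp or both contain the midpoint of an arc of lambda length less than $w$. In both cases, $\Omega$ contains two distinct equivalent points at heights between $1/w$ and $1$.

Join these points using vertical segments, the horocycles at height $w/2$, and the edge. The path has length at most
\[
2\log(w^2/2)+2+2\log(w/2)<8\tau,
\]
contrary to the hypothesis. So the edge curves of $X/G$ have extremal length at most $U$.

Any other essential simple closed curve either lifts to a non-edge curve in $X$ or has hyperbolic length greater than $8\tau$. Its extremal length exceeds $U$, by the proof of Theorem~\ref{thm:main} in the first case and by Maskit's inequality in the second.

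Finally, only finitely many conjugacy classes of symmetries move a point of the thick part of $X$ by at most $8\tau$. The symmetry group is residually finite, so infinitely many torsion-free, orientation-preserving normal subgroups of finite index avoid the non-trivial ones.
\end{proof}

Some hypothesis on $G$ is necessary. On the square-tiled torus $\CC/3\ZZ[i]$, a row of squares is an annulus of extremal length $3$, whereas the edge curves have extremal length greater than $3.19$ by Proposition~\ref{prop:two}.

\end{document}
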